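\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\con}{\leftrightarrow}
\newcommand{\Piv}{\mathrm{Piv}}

\begin{document}
\title[Moment thresholds for mean-field bounds]{Moment thresholds for the mean-field bounds in Poisson-Boolean percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In high dimension we determine, up to an additive constant, how many moments of the radius distribution are needed for the mean-field bounds in Poisson-Boolean percolation. These bounds were known under a moment of order $5d-3$. For every $d\ge2$ we prove $\delta\ge2$ under a moment of order $3d-3$, $\beta\le1$ under a moment of any order above $3d-1$, and $\gamma\ge1$ with no assumption. Conversely, for large $d$ and every $p<3d-12$, we construct a radius distribution with finite $p$-th moment for which the bounds on the critical cluster volume and on the infinite cluster density both fail by a power. We also show that the susceptibility is finite in the whole subcritical phase if and only if the moment of order $2d$ is finite.
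\end{abstract}
\maketitle

\section{Introduction}
Near its critical point a percolation model is expected to obey power laws. For Bernoulli percolation several of the exponents are known to lie, in every dimension, on a definite side of the values they take on a tree. Such inequalities are called \textit{mean-field bounds}. This paper asks how heavy the tail of the radii can be before they break down in the Poisson-Boolean model.

\smallskip
Fix $d\ge2$ and a probability measure $\mu$ on $(0,\infty)$, with moments
\[ m_p=\int r^p\,d\mu(r). \]
Under $\P_\lambda$, let $\eta$ be a Poisson process on $\R^d\times(0,\infty)$ of intensity $\lambda\,dx\otimes d\mu$. We identify $(x,r)$ with the closed ball $B_r(x)$, and write $B_r=B_r(0)$. Let $\Cl$ be the component of the origin in the union of the balls of $\eta$, with $\Cl=\{0\}$ if the origin is not covered, and let $|\Cl|$ be its volume. Set
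\[ \theta(\lambda)=\P_\lambda[\Cl\text{ is unbounded}],\qquad \lambda_c=\inf\{\lambda:\theta(\lambda)>0\}. \]
We always assume $m_d<\infty$, which is equivalent to $0<\lambda_c<\infty$ \cite{hal85,gou08}.

\subsection{Critical exponents}
The \textit{susceptibility} and the \textit{magnetisation} are
\[ \chi(\lambda)=\E_\lambda|\Cl|\qquad\text{and}\qquad M_\lambda(\rho)=\E_\lambda\big[1-e^{-\rho|\Cl|}\big]. \]
When they exist, the exponents $\beta$, $\gamma$, $\delta$ are given by
\[ \theta(\lambda_c+t)=t^{\beta+o(1)},\qquad \chi(\lambda_c-t)=t^{-\gamma+o(1)},\qquad \P_{\lambda_c}[|\Cl|>1/t]=t^{1/\delta+o(1)} \]
as $t\downarrow0$. The gap exponent $\triangle$ is defined by asking that $\E_{\lambda_c-t}|\Cl|^k=t^{-\gamma-\triangle(k-1)+o(1)}$ for all integers $k\ge1$. The mean-field bounds read $\beta\le1$, $\gamma\ge1$, $\delta\ge2$ and $\triangle\ge2$.

\smallskip
Assuming $m_{5d-3}<\infty$, Duminil-Copin, Raoufi and Tassion \cite{drt20} proved that $\chi$ is finite below $\lambda_c$ and that $\theta(\lambda)\ge c(\lambda-\lambda_c)$ just above it. Under the same assumption, Dewan and Muirhead \cite{dm} deduced the other three bounds. As far as we know, this assumption has not been weakened since. Mean-field bounds for marked random connection models are proved in \cite{cd,cl}, under uniform conditions that exclude unbounded radii, and the decision tree method is extended to weighted random connection models in \cite{ck}. Sharpness of the transition, in the sense of annulus crossings, is also known for $d=2$ \cite{att18} and for all but countably many power-law distributions \cite{dt22}. In these cases $\chi$ is finite below $\lambda_c$ provided that $m_{2d}<\infty$ \cite{gt19}.

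\subsection{Main results}
Our first result lowers the number of moments from about $5d$ to about $3d$.

\begin{theorem}[Mean-field bounds]\label{t:mfb}
Each of the following holds whenever the exponent concerned exists:
\begin{enumerate}
\item $\gamma\ge1$;
\item $\delta\ge2$, if $m_{3d-3}<\infty$;
\item $\beta\le1$, if $m_p<\infty$ for some $p>3d-1$.
\end{enumerate}
\end{theorem}

One might hope to remove the remaining assumptions. This is impossible, and in high dimension they are optimal up to an additive constant.

\begin{theorem}[Failure of the mean-field bounds]\label{t:fail}
There is a $d_0$ such that, for all $d\ge d_0$ and $d\le p<3d-12$, there exist a distribution $\mu$ with $m_p<\infty$ and constants $c,C>0$ for which
\[ M_{\lambda_c}(\rho)\le C\rho^{1/2+c},\qquad \P_{\lambda_c}[|\Cl|\ge y]\le Cy^{-1/2-c},\qquad \theta(\lambda)\le C(\lambda-\lambda_c)^{1+2c} \]
for all $\rho,y>0$ and $\lambda\ge\lambda_c$. In particular $\delta<2$ and $\beta>1$ if these exponents exist.
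\end{theorem}

Theorem \ref{t:mfb} follows from three estimates that make no reference to exponents.

\begin{theorem}[Bounds on the susceptibility]\label{t:s}
If $m_{2d}=\infty$ then $\chi(\lambda)=\infty$ for all $\lambda>0$. If $m_{2d}<\infty$ then $\chi(\lambda)<\infty$ exactly when $\lambda<\lambda_c$, and there is a $c>0$ such that
\[ \chi(\lambda)\ge c(\lambda_c-\lambda)^{-1},\qquad \lambda_c/2\le\lambda<\lambda_c. \]
\end{theorem}

\begin{theorem}[Bound on the magnetisation]\label{t:m}
If $m_{3d-3}<\infty$, there is a $c>0$ such that $M_{\lambda_c}(\rho)\ge c\sqrt\rho$ for all $\rho\in(0,1]$.
\end{theorem}

\begin{theorem}[Bound on the density]\label{t:d}
If $m_p<\infty$ for some $p>3d-1$, there is a $c>0$ such that $\theta(\lambda)\ge c(\lambda-\lambda_c)$ for all $\lambda\in[\lambda_c,2\lambda_c]$.
\end{theorem}

\begin{remark}\label{r:gap}
The origin lies in a ball of radius at least $s$ with probability at least $c\int_s^\infty r^d\,d\mu$. Hence $\E_\lambda|\Cl|^k=\infty$ if $m_{(k+1)d}=\infty$. The case $k=1$ is the first statement of Theorem \ref{t:s}, which is classical \cite{mr96}. It also follows that $\triangle$ can exist only if all moments are finite, so for this exponent there is no assumption to weaken.
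\end{remark}

\begin{remark}
Heuristically, in high dimension a ball of radius $r$ is about $r^{d-4}$ times more likely than a point to meet a distant critical cluster. In inhomogeneous random graphs the exponents change when the third moment of the vertex weights diverges \cite{bjr07}. This suggests that $3(d-4)$ is the exact threshold for large $d$. We do not prove this, nor do we decide whether the bounds can fail in low dimension.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:mfb} assuming Theorems \ref{t:s}--\ref{t:d}]
The statements on $\gamma$ and $\beta$ are immediate. If $\delta<2$, then $\P_{\lambda_c}[|\Cl|>y]\le Cy^{-a}$ for some $a\in(1/2,1)$. So $M_{\lambda_c}(\rho)=\int_0^\infty\rho e^{-\rho y}\P_{\lambda_c}[|\Cl|>y]\,dy\le C\rho^a$, contradicting Theorem \ref{t:m}.
\end{proof}

\subsection{Counting balls instead of volume}\label{s:count}
The exponents may also be defined through the number $\#\Cl$ of balls in $\Cl$. For unbounded radii this case was left open in \cite[Section 1.3.1]{dm}. We show in Remark \ref{r:count} that
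\begin{equation}\label{e:count}
\P_\lambda[\#\Cl>\lambda y/4]\ge\P_\lambda[|\Cl|\ge y]-e^{-\lambda y/4},\qquad y>0.
\end{equation}
By integration, $\E_\lambda\#\Cl\ge\lambda\chi(\lambda)/4-1$ and $\E_\lambda[1-e^{-\rho\#\Cl}]\ge M_\lambda(\lambda\rho/4)-\rho$. So Theorem \ref{t:mfb} holds with this definition too.

\subsection{About the proof}
The positive results rest on comparing one large ball with a small increase of $\lambda$. As in \cite{drt20}, two clusters that come close are glued by means of a polynomial lower bound on connection probabilities. We gain by resampling the balls that touch the two clusters, so that the gluing needs only two new balls. For Theorem \ref{t:s} we use this to trade large balls for sprinkling, one scale at a time, in the spirit of the interpolation in \cite{dgrs}. For Theorem \ref{t:d} we must also control the length of the gluing chain. Theorems \ref{t:m} and \ref{t:d} use a form of the Aizenman--Barsky inequality \cite{ab87} that keeps track of the radii.

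\smallskip
The distribution in Theorem \ref{t:fail} is built by adding one radius at a time, starting from the infrared bound of \cite{hhlm} for a single radius. At each step a slightly weakened infrared bound is propagated by a bootstrap, modelled on the random walk method of Duminil-Copin and Panis \cite{dp} and of Duminil-Copin, Markar, Panis and Slade \cite{dmps}. A relative entropy estimate then turns bounds on susceptibilities into a bound on the magnetisation. This last idea comes from \cite{new86,dm,hut22}.

\section{Connectivity bounds and the entropic bound}

\subsection{Notation and basic tools}
Let $\sigma$ be a finite measure on $(0,\infty)$ with finite $d$-th moment. Under $\P_\sigma$ the process $\eta$ has intensity $\nu=\nu_\sigma=dx\otimes d\sigma$, so that $\P_\lambda=\P_{\lambda\mu}$. We write $\bar s=\max\{s,1\}$, and $f(S)=\int_Sf$ for a function $f$ on $\R^d$. Unless stated otherwise, constants may depend on $d$, $\mu$ and $\eps$, and are uniform over $\lambda$ in compact subsets of $(0,\infty)$.

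A \textit{chain} is a finite sequence of distinct balls of $\eta$ in which consecutive balls intersect. It lies \textit{in} a set if all its balls are contained in that set. For closed sets $U,V$ we write $U\con V$ if they intersect, or if some chain has its first ball meeting $U$ and its last ball meeting $V$. Let $\Cl(U)$ be the union of $U$ and all chains starting from $U$. With $B_0(x)=\{x\}$, put
\[ \tau(U,V)=\P[U\con V],\qquad \tau_{s,t}(x)=\tau(B_s,B_t(x)),\qquad \chi_{s,t}=\int\tau_{s,t}. \]
Then $\tau_{s,t}=\tau_{t,s}$ is radial, $\chi_{0,s}=\E|\Cl+B_s|$, and $\chi=\chi_{0,0}$.

We use the Mecke formula and the FKG and BK inequalities \cite{lp17,mr96,vdb96}, as well as the following standard facts.
\begin{itemize}
\item (Markov property) Given the balls of $\eta$ that form $\Cl(U)$, the others are a Poisson process of intensity $\nu$ restricted to the balls disjoint from $\Cl(U)$.
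\item (Russo's inequality) A ball $b$ is \textit{pivotal} for an increasing event $E$ if $\eta\notin E$ and $\eta\cup\{b\}\in E$. The lower right derivative of $t\mapsto\P_{\sigma+t\sigma'}[E]$ at $0$ is at least $\int\P_\sigma[b\text{ is pivotal}]\,\nu_{\sigma'}(db)$.
\item (Bounded radii, \cite{mr96,zie18,drt20}) If $\mu$ has bounded support and $\lambda<\lambda_c$, then $\P_\lambda[0\con\partial B_R]$ decays exponentially in $R$.
\item (\cite[Corollary 3.2]{dm}) Almost surely $\Cl$ is unbounded if and only if $|\Cl|=\infty$. For $\rho>0$ the map $\lambda\mapsto M_\lambda(\rho)$ is continuous.
\end{itemize}

There is an $n_0$ such that, with $\P_\lambda$-probability bounded below, $B_1(x)$ is covered by at most $n_0$ balls of radius at most $n_0$. By FKG, a chain ending at $B_1(x)$ can therefore be \textit{extended} to $x$, using at most $n_0$ such balls, at the cost of a constant factor in probability. In particular
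\begin{equation}\label{e:fkg}
\tau(B_1(x),V)\le C\tau(\{x\},V)\qquad\text{and}\qquad\chi\le\chi_{1,1}\le C\chi .
\end{equation}

\begin{lemma}
For $0<t\le s$ and $u\ge0$, with $C$ depending only on $d$,
\begin{equation}\label{e:cover}
\tau(B_s(x),V)\le Ct^{-d}\int_{B_{2s}(x)}\tau(B_t(y),V)\,dy,\qquad \chi_{s,u}\le C(s/t)^d\chi_{t,u}.
\end{equation}
If $\sigma'\le\sigma$, and $\tau',\tau$ refer to $\P_{\sigma'},\P_\sigma$, then
\begin{align}
\tau(U,V)&\le\tau'(U,V)+\int\tau'(U,b)\tau(b,V)\,\nu_{\sigma-\sigma'}(db),\label{e:first}\\
\tau(U,V)&\le\sum_{n\ge0}\int\tau'(U,b_1)\tau'(b_1,b_2)\cdots\tau'(b_n,V)\prod_{i=1}^n\nu_{\sigma-\sigma'}(db_i).\label{e:series}
\end{align}
Finally, the tree-graph inequality of \cite{an84} takes the form
\begin{equation}\label{e:tree}
\P[U\con V,\,U\con V']\le\tau(U,V)\tau(U,V')+\int\tau(U,b)\tau(b,V)\tau(b,V')\,\nu(db).
\end{equation}
\end{lemma}
\begin{proof}
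If $\Cl(V)$ contains a point $z\in B_s(x)$, then $B_t(y)\con V$ for all $y\in B_t(z)$. This gives \eqref{e:cover}. The other bounds follow from the Mecke formula and BK. For \eqref{e:first} and \eqref{e:series}, view $\eta$ as a sample of $\P_{\sigma'}$ together with extra balls, and cut a chain at its first extra ball, respectively at all of them. For \eqref{e:tree}, take chains from $U$ to $V$ and to $V'$. If they share a ball, cut them at the last ball of the second chain that belongs to the first.
\end{proof}

\subsection{The entropic bound}
The next estimate allows the intensity to change by a different factor for each radius.

\begin{proposition}[Entropic bound]\label{p:ent}
Let $d\sigma'=t\,d\sigma$ for a function $t$ with values in $[0,1]$, and suppose $\chi_{1,1}(\sigma')<\infty$. Then, for $\rho>0$,
\[ \E_\sigma\big[1-e^{-\rho|\Cl|}\big]\le\rho\chi(\sigma')+\int(1-t(s))^2\chi_{0,s}(\sigma')\,d\sigma(s). \]
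\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of balls of $\eta$ in $\Cl$. By the Mecke formula, the law of $\Gamma$ under $\P_\sigma$, restricted to sets of $n$ balls, has density
\begin{equation}\label{e:density}
\frac1{n!}\,\id\{\text{each ball of $\Gamma$ is joined to $0$ within $\Gamma$}\}\exp\Big(-\int|\Cl+B_s|\,d\sigma(s)\Big)
\end{equation}
with respect to $\nu_\sigma^{\otimes n}$. Under $\P_{\sigma'}$ the set $\Gamma$ is almost surely finite. Comparing densities gives $\E_\sigma[e^{-\rho|\Cl|}]\ge\E_{\sigma'}[e^{-\rho|\Cl|-L}]$, where
\[ L=\sum_{(x,s)\in\Gamma}\log t(s)+\int(1-t(s))|\Cl+B_s|\,d\sigma(s). \]
By the Mecke formula, $\E_{\sigma'}L=\int(t\log t+1-t)\chi_{0,s}(\sigma')\,d\sigma(s)$, and all terms are integrable by \eqref{e:cover}. Now use $1-e^{-x}\le x$ and $t\log t+1-t\le(1-t)^2$.
\end{proof}

\begin{remark}\label{r:count}
Comparing \eqref{e:density} for $\lambda\mu$ and $\lambda\mu/2$ gives $\E_\lambda[2^{-\#\Cl}e^{\lambda|\Cl|/2};\#\Cl<\infty]\le1$. By Markov's inequality, $\P_\lambda[|\Cl|\ge y,\ \#\Cl\le\lambda y/4]\le e^{-\lambda y/4}$, which proves \eqref{e:count}.
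\end{remark}

\section{Radius comparison}\label{s:comp}
Throughout this section we assume $m_{2d}<\infty$. We prove two comparisons between large balls and an increase of the intensity. Write $\mu_r$ for the restriction of $\mu$ to $(0,r]$.

\begin{proposition}\label{p:remove}
Suppose $\chi(\lambda)=\infty$. For every $\eps\in(0,\lambda)$ there is an $r_0$ such that, for all $R>0$,
\[ \P_{\lambda\mu}[0\con\partial B_R]\le\P_{(\lambda+\eps)\mu_{r_0}}[0\con\partial B_R]. \]
\end{proposition}

For the second comparison, let the \textit{ghost field} $\Gh$ be an independent Poisson process of intensity $\rho$ on $\R^d$, so that $M_\lambda(\rho)=\P[0\con\Gh]$. Let $\Piv(b)$ be the probability that $b$ is pivotal for $\{0\con\Gh\}$, and put $\Pi(s)=\int\Piv(B_s(z))\,dz$.

\begin{proposition}\label{p:piv}
For every $\eps>0$ there are $C,r_0$ such that, for all $\lambda\in[\lambda_c,2\lambda_c]$, $\rho>0$ and $r\ge r_0$,
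\[ \Pi(r)\le Cr^{2d+\eps}\Big(\int\Pi\,d\mu+\rho\Big). \]
\end{proposition}

\subsection{Lower bounds on connection probabilities}
We begin with the argument of Aizenman and Newman \cite{an84}. Since $\chi_{s,t}\le C\bar s^d\bar t^d\chi_{1,1}$, integrating \eqref{e:series} gives, for $\lambda<\lambda'$,
\[ \chi(\lambda')\le\sum_{n\ge0}(\lambda'-\lambda)^n\big(C\chi_{1,1}(\lambda)\big)^{n+1}. \]
The left side is infinite when $\lambda'>\lambda_c$. Letting $\lambda'\downarrow\lambda_c$ and using \eqref{e:fkg},
\begin{equation}\label{e:an}
\chi(\lambda)\ge c(\lambda_c-\lambda)^{-1}\ \text{ for }\lambda_c/2\le\lambda<\lambda_c,\qquad\text{and}\qquad\chi(\lambda_c)=\infty.
\end{equation}

\begin{lemma}\label{l:two}
Suppose $\chi(\lambda)=\infty$. For all large $r$ there is a $t\in[6r,13r]$ such that, if $|x|=t$, then with probability at least $cr^{1-d}$ the points $0$ and $x$ are joined by a chain in $B_{14r}$ whose radii are at most $r$.
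\end{lemma}
\begin{proof}
We start from a finite-size criterion of the kind used in \cite{dct16,zie18}. Fix $R>1$ and call a ball \textit{inner} if it lies in the interior of $B_R$. An \textit{exit ball} is a ball of $\eta$ that is not inner but is connected to $B_1$ using only inner balls. Every exit ball meets $\partial B_R$. We claim that
\begin{equation}\label{e:phi}
\varphi_R:=\E\sum_{(z,s)\text{ exit ball}}\bar s^{d-1}\ge c,
\end{equation}
with $c$ independent of $R$. Take a chain from $B_1$ to a point $y\notin B_R$, and let $b$ be its first ball that is not inner. Either $y\in b$, or the rest of the chain joins $\partial b$ to $y$. A sphere of radius $s$ is covered by $C\bar s^{d-1}$ unit balls. So the Mecke formula and BK give
\[ \tau_{1,0}\le F+\pi*\tau_{1,0}, \]
where $\pi$ is a measure of mass at most $C\varphi_R$, and $F(y)$ is $\id_{B_R}(y)$ plus the mean number of exit balls containing $y$. The function $F$ is integrable because $m_{2d}<\infty$. If $\pi$ had mass less than $1$, iteration would give $\tau_{1,0}\le\sum_n\pi^{*n}*F$, and hence $\chi(\lambda)<\infty$. This proves \eqref{e:phi}.

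Now integrate \eqref{e:phi} over $R\in[9r,10r]$. Radii above $r$ contribute at most $C\int_r^\infty s^{2d-1}d\mu=o(1)$ to each $\varphi_R$. A ball $b$ of radius $s\le r$ is an exit ball for a set of $R$ of length at most $2s$, and $s\bar s^{d-1}\le C|b+B_1|$. Therefore
\[ \int_{6r\le|x|\le13r}\E[N_x\id_{E_x}]\,dx\ge cr, \]
where $N_x$ counts the balls of $\eta$ meeting $B_1(x)$, and $E_x$ is the event that a chain in $B_{12r}$ joins $B_1$ to $B_1(x)$. A shortest such chain contains only one of these $N_x$ balls, so $E_x$ survives the deletion of any of the others. By the Mecke formula, $\E[N_x\id_{E_x}]\le(1+\E N_x)\P[E_x]$.

Thus $\P[E_x]\ge cr^{1-d}$ for some $x$ in the annulus. Extend the chain to $0$ and $x$. The probability that a ball of radius above $r$ meets $B_{14r}$ is at most $C\int_r^\infty s^dd\mu\le Cr^{-d}$, which is negligible. Rotation invariance completes the proof.
\end{proof}

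The proof of Proposition \ref{p:piv} will lose a factor equal to the length of a chain. The next lemma compensates for this loss.

\begin{lemma}\label{l:short}
Let $\lambda=\lambda_c$ and $\eps>0$. There is a $D$ such that, for all large $r$, one can find $t\in[2r,Dr]$ and an integer $\ell\ge1$ with the following property. If $|x|=t$, then with probability at least $\ell r^{-d-\eps}$ the points $0$ and $x$ are joined by a chain of at most $\ell$ balls in $B_{Dr}$.
\end{lemma}
\begin{proof}
Fix large integers $J,k$. Put $L_j=10r(4k+4)^j$ for $0\le j\le J$, and $L=L_J$. A \textit{site} is a point of $d^{-1/2}\Z^d\cap B_{15L}$. The unit balls around the sites cover $B_{14L}$. Let $n_j$ be the least number of balls in a chain in $B_{14L}$ whose first and last centres are at distance at least $L_j$. Let $H$ be the event that $n_J<\infty$, that no ball of radius above $r$ meets $B_{14L}$, and that the unit ball around each site meets at most $\log r$ balls of $\eta$. The last two conditions fail with probability $O(r^{-d})$. By \eqref{e:an} and Lemma \ref{l:two} at scale $L$, we get $\P[H]\ge r^{-d}$ for large $r$.

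On $H$ we have $2\le n_0\le\dots\le n_J\le r^{d+1}$. So for some $j<J$ the number $n=n_{j+1}$ satisfies $n\le r^{(d+1)/J}n_j$. Take a chain $b_1,\dots,b_n$ realising $n_{j+1}$, with centres $z_1,\dots,z_n$. For $0\le i\le k+1$ let $T_i$ be the first index with $|z_{T_i}-z_1|\ge4iL_j$. Then $|z_{T_{i+1}}-z_{T_i}|\ge4L_j-2r$. For $0\le i\le k$ define
\[ I_i=\{T_i,\dots,T_i+n_j-2\}. \]
By the minimality of $n_j$, every $m\in I_i$ satisfies $m<T_{i+1}$ and $|z_m-z_{T_i}|<L_j$. For each such $m$ choose a site whose unit ball meets $b_m\cap b_{m+1}$. Each $I_i$ yields at least $n_j/(2\log r)$ distinct sites. Sites coming from $I_i$ and $I_{i+1}$ are at distance at least $2L_j-4r-2\ge2r$.

Let $F_n(x,y)$ be the event that $B_1(x)$ and $B_1(y)$ are joined by a chain of at most $n$ balls in $B_{14L}$. Let $S_n$ count the sequences of sites $x_0,\dots,x_k$, with consecutive distances at least $2r$, for which the $k$ events $F_n(x_{i-1},x_i)$ occur disjointly. By cutting the chain at one index in each $I_i$, we see that on $H$ there is an $n\le r^{d+1}$ with
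\[ S_n\ge\Big(\frac{n}{2r^{(d+1)/J}\log r}\Big)^k. \]
Let $p_n$ be the maximum of $\P[F_n(x,y)]$ over sites with $|x-y|\ge2r$. By BK, $\E S_n\le(Cr^d)^{k+1}p_n^k$. Markov's inequality gives
\[ r^{-d}\le\sum_{n\le r^{d+1}}(Cr^d)^{k+1}\big(2r^{(d+1)/J}\log r\big)^k(p_n/n)^k. \]
Hence $p_n/n\ge cr^{-d-(3d+1)/k-(d+1)/J}/\log r$ for some $n$. Choose $J,k$ with $(3d+1)/k+(d+1)/J<\eps$, extend the chain to $x$ and $y$, and use invariance under isometries. The extension adds a bounded number of balls, so we may take $\ell\le Cn$.
\end{proof}

\subsection{Proof of Proposition \ref{p:remove}}
Let $V=\{x:|x|\ge R\}$ and $E=\{0\con V\}=\{0\con\partial B_R\}$. We show that, for all large $r$, uniformly in $R$ and $\lambda'\in[\lambda,2\lambda]$,
\begin{equation}\label{e:step}
\P_{\lambda'\mu_{2r}}[E]\le\P_{(\lambda'+Cr^{-1/2})\mu_r}[E].
\end{equation}
The proposition follows by taking $r_0$ large, applying \eqref{e:step} with $r=2^nr_0,\dots,2r_0,r_0$ in turn, and letting $n\to\infty$.

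Tile $\R^d$ by cubes of diameter $r$. Only balls meeting $B_R$ affect $E$, so finitely many cubes matter, and we treat them one at a time. For the cube with centre $z$, we delete the balls of radius in $(r,2r]$ centred in it. We also sprinkle in an independent Poisson process of intensity $h\nu_{\lambda\mu_r}$, restricted to the balls contained in $B_{17r}(z)$, where $h=C_1r^{-1/2}\le1$. The sets $B_{17r}(z)$ have bounded overlap. So \eqref{e:step} holds if no step decreases the probability of $E$.

Let $\omega$ be the configuration after the deletion and before the sprinkling. Put $A=\Cl(\{0\})$ and $A'=\Cl(V)$ in $\omega$. Let $Q$ be the event that $A$ and $A'$ are disjoint and both meet $B_{3r}(z)$. The deleted balls lie in $B_{3r}(z)$ and are independent of $\omega$. So the deletion lowers the probability of $E$ by at most
\[ Cr^d\mu((r,2r])\,\P[Q]\le Cr^{-d}\P[Q]. \]

Now condition on $A$ and $A'$, and assume $Q$. Pick $x\in A\cap B_{3r}(z)$. The set $A'$ is connected, unbounded and comes within $6r$ of $x$. It therefore contains a point $x'$ with $|x-x'|=t$, where $t$ is given by Lemma \ref{l:two}. Replace the balls of $\omega$ that meet $A\cup A'$ by \textit{fresh} balls, namely an independent Poisson process of intensity $\nu_{\lambda\mu_r}$ on the balls meeting $A\cup A'$. By the Markov property, the result dominates a sample of $\P_{\lambda\mu_r}$. With probability at least $cr^{1-d}$ it contains a chain in $B_{17r}(z)$ from $x$ to $x'$.

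A shortest subchain from $A$ to $A'$ has at most two fresh balls, and its other balls belong to $\omega$. The sprinkled balls meeting $A\cup A'$ can be generated by keeping each fresh ball in $B_{17r}(z)$ with probability $h$. So the sprinkling raises the probability of $E$ by at least $ch^2r^{1-d}\P[Q]=cC_1^2r^{-d}\P[Q]$. For large $C_1$ this covers the loss. \qed

\subsection{Proof of Proposition \ref{p:piv}}
Take $D,t,\ell$ from Lemma \ref{l:short}, whose conclusion persists for $\lambda\ge\lambda_c$. Put $A=\Cl$ and $A'=\Cl(\Gh)$. The ball $B_r(z)$ is pivotal exactly when $A$ and $A'$ are disjoint and both meet it. Let $Q_z$ be the event that, in addition, there are $x\in A$ and $x'\in A'$ at distance $t$, one of which lies in $B_r(z)$.

Suppose that $B_r(z)$ is pivotal and $Q_z$ fails. Since $t\ge2r$, connectedness forces $A$ and some component of $A'$ to lie in $B_{t+r}(z)$. This ball then contains the origin and a point of $\Gh$. Hence
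\begin{equation}\label{e:piv1}
\Pi(r)\le\int\P[Q_z]\,dz+C\rho r^{2d}.
\end{equation}

Condition on $\Gh$ and on the balls forming $A$ and $A'$, and assume $Q_z$. As before, resample the balls meeting $A\cup A'$, now with intensity $\nu=\nu_{\lambda\mu}$. With probability at least $\ell r^{-d-\eps}$, the new configuration contains a chain of at most $\ell$ balls in $B=B_{(D+1)r}(z)$ from $A$ to $A'$. Let $e$ and $f$ be the first and last balls of a shortest one. They are fresh, and the balls between them belong to $\eta$. If $e=f$, then $e$ is pivotal in $\eta$. Otherwise $e$ misses $A'$ and $f$ misses $A$, so that:
\begin{enumerate}
\item[(a)] $e$ is not connected to $\Gh$ in $\eta$;
\item[(b)] $e$ is pivotal in $\eta\cup\{f\}$;
\item[(c)] in $\eta\cup\{f\}$, some chain of at most $\ell-1$ balls starts from the set $e$ and has last ball $f$.
\end{enumerate}
A first moment bound over the fresh balls gives
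\[ \ell r^{-d-\eps}\P[Q_z]\le\int_{e\subset B}\Big(\Piv(e)+\int\P[\text{(a), (b), (c)}]\,\nu(df)\Big)\nu(de). \]
By the Mecke formula, the inner integral is the mean, on the event that $e$ is pivotal, of the number of $f\in\eta$ that lie on every chain from $e$ to $\Gh$ and satisfy (c). Any such $f$ is among the first $\ell-1$ balls of a fixed shortest chain from $e$ to $\Gh$. So the inner integral is at most $(\ell-1)\Piv(e)$, and
\[ \P[Q_z]\le r^{d+\eps}\int_{e\subset B_{(D+1)r}(z)}\Piv(e)\,\nu(de). \]
Integrate over $z$ and use \eqref{e:piv1}. \qed

\section{Adding a radius}\label{s:add}
This section contains the inductive step for Theorem \ref{t:fail}. Fix $d\ge50$ and $\eps\in(0,1/20)$, and set
\[ \kappa=2+\eps,\qquad q=3d-12-12\eps,\qquad N=30d/\eps. \]
Here constants depend only on $d$ and $\eps$. Call a measure $\sigma$ on $(0,1]$ \textit{$K$-regular} if its mass is at most $K$ and, under $\P_\sigma$,
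\[ \chi_{1,1}=K^N\qquad\text{and}\qquad\tau_{1,1}(B_R)\le KR^\kappa\quad\text{for all }R\ge1. \]
Measuring lengths in units of $r$ turns a measure $\sigma$ into $\sigma^{(r)}(\cdot)=r^d\sigma(r\,\cdot)$, and $\chi_{s,t}(\sigma^{(r)})=r^{-d}\chi_{rs,rt}(\sigma)$. Let $\delta_r$ be the Dirac mass at $r$.

\begin{proposition}\label{p:add}
Let $K$ be sufficiently large and let $\sigma$ be $K$-regular. There exist
\[ r\in[K^{10/\eps},K^N]\qquad\text{and}\qquad a\in[r^{-q}/2,\,2r^{-q}] \]
such that $(\sigma+a\delta_r)^{(r)}$ is $r^{2d}$-regular. Moreover, with $\zeta=r^{4+3\eps-d}$, for every $y\in(0,1]$ the measure $\sigma+(1-y)a\delta_r$ satisfies
\begin{equation}\label{e:out}
\chi_{1,1}\le\frac{14\zeta^2}{ya}\qquad\text{and}\qquad\chi_{1,r}\le\frac{6\zeta}{ya}.
\end{equation}
\end{proposition}

We first choose $r$. Under $\P_\sigma$ the function $s\mapsto\chi_{s,s}$ is non-decreasing, and $K^N\le\chi_{s,s}\le Cs^{2d}K^N$ for $s\ge1$ by \eqref{e:cover}. So $r=\sup\{s\ge1:\chi_{s,s}\ge s^q\}$ satisfies $\chi_{r,r}=r^q$ and lies in the stated range.

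Let $g_a,w_a,G_a$ denote $\tau_{1,1},\tau_{1,r},\tau_{r,r}$ under $\P_{\sigma+a\delta_r}$, and let $Z_a,W_a,X_a$ be their respective integrals. Thus $X_0=r^q$. By \eqref{e:series}, $1/X_a\ge1/X_{a'}-(a-a')$ for $a'\le a$. Hence $1/X_a$ is Lipschitz in $a$, and it vanishes for large $a$ since the new balls then percolate. It follows that $X_a$ is finite and continuous on an interval $[0,a_*)$, where it takes every value in $[X_0,\infty)$.

\subsection{Radial functions}
For a radial function $f\ge0$ put $\|f\|=\sup_{R\ge r}R^{-\kappa}f(B_R)$.

\begin{lemma}
For non-negative radial functions, $R\ge r$ and $n\in\{2,3\}$,
\begin{gather}
f(B_R(x))\le C\|f\|R^\kappa(1+|x|/R)^{4-d},\qquad \|f_1*f_2\|\le Cf_1(\R^d)\|f_2\|,\label{e:rad1}\\
(f_1*\dots*f_n)(B_{2r})\le Cr^{n\kappa}\|f_1\|\cdots\|f_n\|.\label{e:rad2}
\end{gather}
If $P$ is a radial probability density with $P(B_s)\le1/2$, then
\begin{equation}\label{e:rw}
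P^{*n}(B_t)\le C(t/s)^dn^{-d/2}\qquad\text{for all }t\ge s,\ n\ge1.
\end{equation}
\end{lemma}
\begin{proof}
If $|x|\le R$ then $B_R(x)\subset B_{2R}$. Otherwise $B_{2|x|}$ contains at least $c(|x|/R)^{d-1}$ disjoint rotations of $B_R(x)$. As $\kappa\le3$, this proves the first bound in \eqref{e:rad1}, which implies the second. For \eqref{e:rad2}, divide space into cubes of side $r$ and apply Young's inequality on $\Z^d$, noting that $(1+|x|)^{4-d}\in\ell^{3/2}(\Z^d)$.

For \eqref{e:rw} we use Esseen's inequality: for integrable $f\ge0$,
\begin{equation}\label{e:esseen}
f(B_t)\le Ct^d\int_{|\xi|\le1/t}|\hat f(\xi)|\,d\xi.
\end{equation}
(Test $f$ against the rescaling of a non-negative function that is at least $1$ on $B_1$ and has a bounded Fourier transform supported in $B_1$.) The Fourier transform of the uniform law on the unit sphere has modulus at most $1-c\min\{|\xi|^2,1\}$. Since $P$ is a mixture of uniform laws on spheres, $|\hat P(\xi)|\le1-cs^2|\xi|^2$ for $|\xi|\le1/s$. Inserting this in \eqref{e:esseen} gives \eqref{e:rw}.
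\end{proof}

By regularity, \eqref{e:cover} and \eqref{e:rad1},
\begin{equation}\label{e:init}
\|g_0\|\le K,\qquad\|w_0\|\le CKr^d,\qquad\|G_0\|\le CKr^{2d}.
\end{equation}

\subsection{From unit balls to large balls}
Enlarging a unit ball to radius $r$ multiplies susceptibilities by at least $1/\zeta$:

\begin{lemma}\label{l:cap}
We have $Z_0\le\zeta W_0$ and $W_0\le\zeta X_0$.
\end{lemma}
\begin{proof}
We work under $\P_\sigma$. Let $t\in\{1,r\}$ and $f=\tau_{t,1}$. We must show $\chi_{t,1}\le\zeta\chi_{t,r}$. Put
\[ Y_x=\big|\{y\in B_{r/2}(x):B_t\con B_1(y)\}\big|,\qquad\Omega=\{x:|x|\ge r^3\}. \]
By \eqref{e:init}, $f(B_{2r^3})\le CKt^dr^9$. By \eqref{e:cover}, $\chi_{t,1}\ge ct^dr^{q-2d}$. So at least half of the mass of $f$ lies outside $B_{2r^3}$, and
\[ cr^d\chi_{t,1}\le\int_\Omega\E Y_x\,dx\le Cr^d\chi_{t,1}. \]
For $x\in\Omega$, \eqref{e:rad1} gives $\E Y_x\le CKr^{11-d}\le1$. Hence, by \eqref{e:tree} and \eqref{e:rad2},
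\[ \int_\Omega\E[Y_x^2]\,dx\le\int_\Omega(\E Y_x)^2dx+CKr^d\chi_{t,1}\,(g_0*g_0)(B_r)\le CK^3r^{d+2\kappa}\chi_{t,1}. \]
Since $Y_x>0$ implies $B_t\con B_r(x)$, the Cauchy--Schwarz inequality for $dx\otimes\P$ yields $\chi_{t,r}\ge cK^{-3}r^{d-2\kappa}\chi_{t,1}$. This is enough because $r^\eps\ge K^{10}$.
\end{proof}

\subsection{The bootstrap}
Put $\Lambda=r^{2d+1}$. Say that $a\in[0,a_*)$ is \textit{admissible} if $\|G_a\|\le\Lambda$ and $aX_0\le2$. Zero is admissible, and so is every number between zero and an admissible one. By \eqref{e:first},
\[ w_a\le w_0+a\,w_0*G_a,\qquad g_a\le g_0+a\,w_0*w_a. \]
For admissible $a$, Lemma \ref{l:cap} gives $aW_0\le2\zeta$. Together with \eqref{e:rad1} and \eqref{e:init}, this yields
\begin{equation}\label{e:derived}
W_a\le3\zeta X_a,\qquad Z_a\le7\zeta^2X_a,\qquad\|w_a\|\le C\zeta\Lambda,\qquad\|g_a\|\le C\zeta^2\Lambda.
\end{equation}

\begin{lemma}\label{l:der}
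If $a$ is admissible and $0\le a'\le a$, then $(a-a')X_{a'}\le(1-1/r)^{-1}$.
\end{lemma}
\begin{proof}
We show that the lower right derivative of $X$ at any admissible $a$ is at least $(1-1/r)X_a^2$. The lemma then follows by integrating the derivative of $1/X$. Write $b_x=B_r(x)$ and $\nu=\nu_{\sigma+a\delta_r}$. By Russo's inequality, Fatou's lemma and translation invariance, the derivative is at least $\iint p(x,y)\,dx\,dy$, where
\[ p(x,y)=\P[b_x\con b_0,\ b_0\con b_y,\ b_x\not\con b_y]. \]
Condition on $A=\Cl(b_x)$, and suppose that $A$ meets $b_0$ and misses $b_y$. By the Markov property, the conditional probability that $b_0\con b_y$ is the probability that an independent sample joins them with balls that miss $A$. By the Mecke formula and BK, this is at least $G_a(y)-\int_{f\cap A\ne\emptyset}\tau(b_0,f)\tau(f,b_y)\,\nu(df)$. Therefore
\begin{multline*}
G_a(x)G_a(y)-p(x,y)\le\P[b_x\con b_0,\,b_x\con b_y]\,G_a(y)\\
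+\int\P[b_x\con b_0,\,b_x\con f]\,\tau(b_0,f)\tau(f,b_y)\,\nu(df).
\end{multline*}
Define a measure on balls by $\pi(de)=\nu_{\delta_r}(de)+\big(\int\tau(e,b_x)\,dx\big)\nu(de)$. Integrating over $y$, applying \eqref{e:tree} with $U=b_x$, and integrating over $x$, we obtain
\begin{equation}\label{e:triangle}
X_a^2-\iint p\le\iint\tau(b_0,e)\tau(e,f)\tau(f,b_0)\,\pi(de)\pi(df).
\end{equation}

The right side increases if each ball of radius at most $1$ is replaced by the concentric unit ball. Under $\pi$, the centres of these balls have density at most $KW_a\le3r\zeta X_a$. The centres of the balls of radius $r$ have density $1+aX_a\le3r^{-q}X_a\le3r\zeta^3X_a$. So \eqref{e:triangle} is at most
\[ 9r^2X_a^2\Big(\zeta^2\,w_a*g_a*w_a+2\zeta^4\,w_a*w_a*G_a+\zeta^6\,G_a*G_a*G_a\Big)(0). \]
By \eqref{e:cover} with $s=t=r$, each of these convolutions is bounded at $0$ by $Cr^{-d}$ times its integral over $B_{2r}$. Using \eqref{e:rad2}, \eqref{e:derived} and $\zeta^2\Lambda\le r^{10}$, the display is at most
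\[ Cr^{11-d}(\zeta^2\Lambda)^3X_a^2\le Cr^{41-d}X_a^2\le X_a^2/r.\qedhere \]
\end{proof}

\begin{lemma}\label{l:improve}
If $a$ is admissible, then $\|G_a\|\le\Lambda/2$.
\end{lemma}
\begin{proof}
We will choose constants $L,v,T\ge2$ in this order, and then take $K$, hence $r$, large. Let $R\ge r$ and $s=R/L$. We must show $G_a(B_R)\le\Lambda R^\kappa/2$, so we may assume $X_a>\Lambda R^\kappa/2\ge2\Lambda s^\kappa$. Choose $a'\le a$ with
\[ X_{a'}=\max\{X_0,\,2\Lambda s^\kappa\}, \]
taking $a'=0$ if the maximum is $X_0$. Let $P=G_{a'}/X_{a'}$. Then $P(B_s)\le1/2$. For $s\ge r$ this follows from $\|G_{a'}\|\le\Lambda$, and for $s<r$ from $\Lambda r^\kappa\le X_0/2$.

By \eqref{e:first} and Lemma \ref{l:der}, $G_a\le X_{a'}P+(1-1/r)^{-1}P*G_a$. Iterating $T$ times, for large $r$,
\begin{equation}\label{e:iter}
G_a(B_R)\le2X_{a'}\sum_{n=1}^TP^{*n}(B_R)+2(P^{*T}*G_a)(B_R).
\end{equation}
Suppose $X_{a'}=2\Lambda s^\kappa$. By \eqref{e:rw}, the first term is at most
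\[ C\Lambda s^\kappa\sum_{n\ge1}\min\{1,L^dn^{-d/2}\}\le CL^{2-\kappa}\Lambda R^\kappa. \]
We fix $L$ so that this is at most $\Lambda R^\kappa/4$. If instead $a'=0$, then $X_0P^{*n}(B_R)\le\sup_xG_0(B_R(x))$. By \eqref{e:rad1} and \eqref{e:init} the first term is then at most $CTKr^{2d}R^\kappa$, which is again at most $\Lambda R^\kappa/4$ for large $K$.

By \eqref{e:rad1} and \eqref{e:rw}, the second term in \eqref{e:iter} is at most
\[ C\Lambda R^\kappa\big(v^{4-d}+P^{*T}(B_{vR})\big)\le C\Lambda R^\kappa\big(v^{4-d}+(vL)^dT^{-d/2}\big). \]
Choosing $v$ and then $T$ makes this at most $\Lambda R^\kappa/4$.
\end{proof}

\subsection{Proof of Proposition \ref{p:add}}
The norm $\|G_a\|$ is continuous on $[0,a_*)$, since $0\le\|G_a\|-\|G_{a'}\|\le X_a-X_{a'}$ for $a'\le a$. By Lemma \ref{l:der} with $a'=0$ and Lemma \ref{l:improve}, an admissible $a$ satisfies both defining inequalities strictly. Hence every $a\in[0,a_*)$ is admissible.

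Choose $a$ with $X_a=r^d(r^{2d})^N$. Then $1/(2X_0)\le1/X_0-1/X_a\le a\le2/X_0$. The measure $(\sigma+a\delta_r)^{(r)}$ has mass at most $r^d(K+a)\le r^{2d}$. Its function $\tau_{1,1}$ is $x\mapsto G_a(rx)$. This has total integral $(r^{2d})^N$, and its integral over $B_R$ is at most $r^{\kappa-d}\Lambda R^\kappa\le r^{2d}R^\kappa$ for $R\ge1$. So the measure is $r^{2d}$-regular. Finally, Lemma \ref{l:der} gives $X_{(1-y)a}\le2/(ya)$, and \eqref{e:out} follows from \eqref{e:derived}. \qed

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:s}}
By Remark \ref{r:gap} and \eqref{e:an}, it remains to show that $\chi(\lambda)<\infty$ when $m_{2d}<\infty$ and $\lambda<\lambda_c$. Suppose not, and pick $\eps\in(0,\lambda)$ with $\lambda+\eps<\lambda_c$. By Lemma \ref{l:two} and Proposition \ref{p:remove}, for large $R$,
\[ cR^{1-d}\le\P_{\lambda\mu}[0\con\partial B_R]\le\P_{(\lambda+\eps)\mu_{r_0}}[0\con\partial B_R]. \]
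The model on the right has bounded radii and is strictly subcritical. So the right side decays exponentially, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:m}}
Let $\lambda\in[\lambda_c,2\lambda_c]$ and $\rho\in(0,1]$. Write $M=M_\lambda(\rho)$ and $M'=\partial_\rho M=\E[|\Cl|e^{-\rho|\Cl|}]$, with the convention $\infty\cdot0=0$. Let $u(s)=\P[B_s\con\Gh]$, and define $\Pi$ as in Section \ref{s:comp}. The next lemma needs only $m_d<\infty$. Its first inequality adapts \cite{ab87}.

\begin{lemma}
With $\omega(s)=\min\{1,\sqrt{\rho s^d}\}$,
\begin{align}
M-\rho M'&\le M^2+\lambda\int u(s)\Pi(s)\,d\mu(s),\label{e:ab}\\
\Pi(s)&\le Cu(s)\big(\bar s^{d-1}M'+\bar s^d\big),\label{e:pi}\\
u(s)&\le C\bar s^{d-1}\big(M+\sqrt\rho\,\omega(s)\big).\label{e:u}
\end{align}
\end{lemma}
\begin{proof}
The left side of \eqref{e:ab} is the probability that $\Cl$ contains at least two points of $\Gh$. Consider the intersection graph of the origin, the balls and the ghost points, with a sink joined to all ghost points. On this event no single ghost point separates the origin from the sink. If no ball does either, Menger's theorem shows that $\{0\con\Gh\}$ occurs twice disjointly, which has probability at most $M^2$.

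Otherwise let $b$ be the last separating ball. In $\eta\setminus\{b\}$ the cluster $\Cl$ meets $b$ and avoids $\Gh$, and there are two disjoint connections from $b$ to $\Gh$ that miss $\Cl$. For a set $A$, let $u_A(b)$ be the probability that $b\con\Gh$ using only balls and ghost points that miss $A$. By the Mecke formula, the Markov property and BK, this second case has probability at most
\[ \int\E\big[\id_{b\cap\Cl\ne\emptyset}\,e^{-\rho|\Cl|}u_\Cl(b)^2\big]\,\nu(db). \]
On the other hand $\Piv(b)=\E[\id_{b\cap\Cl\ne\emptyset}\,e^{-\rho|\Cl|}u_\Cl(b)]$. Since $u_A(B_s(x))\le u(s)$, we get \eqref{e:ab} and also
\begin{equation}\label{e:pi2}
\Pi(s)\le u(s)\,\E\big[|\Cl+B_s|e^{-\rho|\Cl|}\big].
\end{equation}

Next, $|\Cl+B_s|\le C\bar s^{d-1}|\Cl+B_1|+C\bar s^d$. To see this for $s\ge1$, take a maximal $4s$-separated subset of $\Cl$, with $n$ points. Then $|\Cl+B_s|\le Cns^d$, while $|\Cl+B_1|\ge cns$ by connectedness if $n\ge2$. So \eqref{e:pi} follows from \eqref{e:pi2} once we show
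\begin{equation}\label{e:vol}
\E\big[|\Cl+B_1|e^{-\rho|\Cl|}\big]\le C(M'+1).
\end{equation}
Fix $s_0\in(0,1)$ with $2\lambda_c|B_2|\mu((0,s_0))\le1/2$. Let $S$ count the balls in $\Cl$ of radius less than $s_0$. Taking a maximal packing of $\Cl$ by balls of radius $s_0$ shows that $|\Cl+B_1|\le C|\Cl|+|B_2|(S+1)$. For $t>0$ the variable $F=\exp(-\rho|\Cl|-t|\Cl+B_1|)$ is decreasing in $\eta$. So the Mecke formula gives $|B_2|\E[SF]\le\frac12\E[|\Cl+B_1|F]<\infty$. Thus $\E[|\Cl+B_1|F]\le C(M'+1)$, and letting $t\downarrow0$ gives \eqref{e:vol}.

Finally, if $B_s\con\Gh$, then either $B_s$ contains a ghost point or $\partial B_s\con\Gh$. Covering the sphere by unit balls and using \eqref{e:fkg}, $u(s)\le C\min\{1,\rho s^d\}+C\bar s^{d-1}M$. This implies \eqref{e:u}, since $s^{d/2}\le\bar s^{d-1}$.
\end{proof}

Assume now $m_{3d-3}<\infty$. Let $\lambda\in(\lambda_c,2\lambda_c]$ and $\eps\in(0,1)$. Since $M\ge\theta(\lambda)>0$, we have $M>\eps\sqrt\rho$ for small $\rho$. Suppose there is a first $\rho\le1$ at which $M=\eps\sqrt\rho$. At this point $\rho M'\le M/2$. Substituting \eqref{e:pi} and \eqref{e:u} into \eqref{e:ab}, using also $u\le1$, and dividing by $M$, we find
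\[ \frac12\le\sqrt\rho+C\int\bar s^{3d-3}(\eps+\omega(s))^2\,d\mu+\frac C\eps\int\bar s^{2d-1}\min\{1,\bar s^{d-1}\sqrt\rho\}\,d\mu. \]
Note that $2d-1\le3d-3$. By dominated convergence, the right side tends to a limit of at most $C\eps^2$ as $\rho\downarrow0$. Fix $\eps$ small. The inequality then forces $\rho>\rho_0$, for some $\rho_0>0$ that does not depend on $\lambda$. Thus $M_\lambda(\rho)\ge\eps\sqrt\rho$ for all $\rho\le\rho_0$. Let $\lambda\downarrow\lambda_c$, and use monotonicity for $\rho\in[\rho_0,1]$. \qed

\subsection{Proof of Theorem \ref{t:d}}
Let $\lambda\in[\lambda_c,2\lambda_c]$ and $\rho\le1$. By Theorem \ref{t:m} and \eqref{e:u}, $u(s)\le C\bar s^{d-1}M$. Insert this in \eqref{e:ab}, and apply Proposition \ref{p:piv} with $\eps=p-(3d-1)$ to the radii $s\ge r_0$. This gives
\[ M-\rho M'\le M^2+CM\Big(\int\Pi\,d\mu+\rho\Big). \]
By Russo's inequality, for almost every $\lambda$,
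\[ 1\le\rho\,\partial_\rho\log M+M+C\rho+C\,\partial_\lambda M. \]
Integrate over $\lambda\in[\lambda_c,\lambda_1]$, average over $\log\rho\in[\log\rho_0,0]$, and let $\rho_0\downarrow0$. The average of the first term on the right is at most $\log M_{\lambda_c}(\rho_0)/\log\rho_0\le1/2+o(1)$, by Theorem \ref{t:m}. Since $M\le M_{\lambda_1}(\rho)\to\theta(\lambda_1)$, we obtain
\[ \lambda_1-\lambda_c\le(\lambda_1-\lambda_c)\big(\tfrac12+\theta(\lambda_1)\big)+C\theta(\lambda_1) \]
for all $\lambda_1\in[\lambda_c,2\lambda_c]$. Rearranging proves the theorem. \qed

\subsection{Proof of Theorem \ref{t:fail}}
We may assume $p\ge2d$. Use the notation of Section \ref{s:add}, with $\eps$ so small that $p\le q-\eps$.

\smallskip
\textit{The first radius.} For $\sigma=\lambda\delta_1$, the function $\tau_{1,1}$ is the two-point function of the random connection model with connection function $\phi=\id_{B_2}$. The infrared bound of Heydenreich, van der Hofstad, Last and Matzke \cite[Proposition 1.1(a) and Theorem 1.2]{hhlm} states that, for every sufficiently large $d$, there is a $C$ such that
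\[ \lambda|\hat\tau_{1,1}(\xi)|\le\frac{|\hat\phi(\xi)|+C}{\hat\phi(0)-\hat\phi(\xi)}\qquad\text{for all }\xi\ne0,\ \lambda<\lambda_c(\delta_1). \]
The right side is at most $C|\xi|^{-2}$ for $|\xi|\le1$. By \eqref{e:esseen}, $\tau_{1,1}(B_R)\le CR^2$ for $R\ge1$, uniformly as $\lambda\uparrow\lambda_c(\delta_1)$. In this limit $\chi_{1,1}$ tends to infinity, and it is finite and continuous below $\lambda_c(\delta_1)$, by Theorem \ref{t:s} and \eqref{e:series}. So for any large $K_0$ there is a $K_0$-regular measure $\sigma_0=\lambda\delta_1$.

\smallskip
\textit{The distribution.} Apply Proposition \ref{p:add} repeatedly. At step $k\ge1$ it takes a $K_{k-1}$-regular measure and produces $r_k,a_k,\zeta_k$ and a $K_k$-regular measure, where $K_k=r_k^{2d}$. In the original units, set $R_0=1$ and
\[ R_k=r_1\cdots r_k,\qquad\alpha_k=a_kR_{k-1}^{-d},\qquad\sigma_k=\sigma_{k-1}+\alpha_k\delta_{R_k}, \]
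so that $\sigma_k^{(R_k)}$ is $K_k$-regular. By induction $R_{k-1}^d\le K_{k-1}\le r_k^{\eps/10}$. Hence $\alpha_kR_k^p\le2r_k^{-\eps}K_{k-1}^3\le2r_k^{-\eps/2}$, which is summable. We may therefore write $\lim_k\sigma_k=\lambda_*\mu$, where $\mu$ is a probability measure with $m_p<\infty$. By \eqref{e:cover},
\[ \chi_{1,1}(\lambda_*\mu)\ge cR_k^{-2d}\chi_{R_k,R_k}(\sigma_k)=cR_k^{-d}K_k^N\to\infty. \]
So $\lambda_*\ge\lambda_c$, by \eqref{e:fkg} and Theorem \ref{t:s}.

\smallskip
\textit{The magnetisation.} Put $\rho_k=\alpha_k/\zeta_k$, which tends to zero. Since $\zeta_k^3r_k^q=r_k^{-3\eps}$,
\begin{equation}\label{e:gain}
\zeta_k^2/\rho_k=\zeta_k^3R_{k-1}^d/a_k\le r_k^{-2\eps}.
\end{equation}
Given a small $\rho$, choose $k$ with $\rho_{k+1}<\rho\le\rho_k$, and let $y=\sqrt{\rho/\rho_k}$. We apply Proposition \ref{p:ent} to
\[ \sigma=(1+\sqrt\rho)\lambda_*\mu\qquad\text{and}\qquad\sigma'=\sigma_{k-1}+(1-y)\alpha_k\delta_{R_k}. \]
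Here $1-t$ is at most $\sqrt\rho$ for radii below $R_k$, at most $\sqrt\rho+y$ at $R_k$, and equal to $1$ above $R_k$. In the original units, \eqref{e:out} gives
\[ \chi_{1,1}(\sigma')\le\frac{14\zeta_k^2}{y\alpha_k},\qquad\chi_{0,R_k}(\sigma')\le\frac{6\zeta_k}{y\alpha_k},\qquad\chi_{0,R_j}(\sigma')\le\chi_{0,R_j}(\sigma_{j-1})\le\frac{6\zeta_j}{\alpha_j}\quad(j>k). \]
Also $\int\chi_{0,s}(\sigma')\,d\sigma(s)\le C\chi_{1,1}(\sigma')$ by \eqref{e:cover}. Therefore
\[ M_{(1+\sqrt\rho)\lambda_*}(\rho)\le C\Big(\frac{\rho\zeta_k^2}{y\alpha_k}+y\zeta_k+\sum_{j>k}\zeta_j\Big)\le C\sqrt\rho\Big(\frac{\zeta_k}{\sqrt{\rho_k}}+\frac{\zeta_{k+1}}{\sqrt{\rho_{k+1}}}\Big)\le Cr_k^{-\eps}\sqrt\rho, \]
where the last step is \eqref{e:gain}. The same inequality shows that $\rho>\rho_{k+1}\ge\zeta_{k+1}^2\ge r_{k+1}^{-2d}\ge r_k^{-4d^2N}$. So, with $c=\eps/(4d^2N)$,
\[ \theta\big((1+\sqrt\rho)\lambda_*\big)\le M_{(1+\sqrt\rho)\lambda_*}(\rho)\le C\rho^{1/2+c}. \]
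After enlarging $C$ this holds for all $\rho>0$. In particular $\theta(\lambda_*)=0$, so $\lambda_*=\lambda_c$. The bounds on $\theta$ and $M_{\lambda_c}$ follow. The tail bound follows from $(1-e^{-1})\P_{\lambda_c}[|\Cl|\ge1/\rho]\le M_{\lambda_c}(\rho)$. \qed

\end{document}
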